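\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{exam}[lemma]{Example}
\renewcommand{\proofname}{{\bf Proof}}

\newcommand{\gota}{\mathfrak{a}}
\newcommand{\gotb}{\mathfrak{b}}
\newcommand{\Ni}{\mathbb{N}}
\newcommand{\Zi}{\mathbb{Z}}
\newcommand{\Ri}{\mathbb{R}}
\newcommand{\Ci}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\RRe}{Re}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\begin{center}
{\large\bf Friedlander type estimates of optimal order\\ for Stokes operators}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{list}{}{\leftmargin=1.8cm \rightmargin=1.8cm \parsep=0pt}
\item \small
{\sc Abstract}.
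Let $d\geq2$ and write $\lambda_n^N$ and $\lambda_n^D$ for the $n$-th Neumann and Dirichlet
Stokes eigenvalue of a bounded open set in $\Ri^d$. We prove that
\[
\lambda^N_{n+m}<\lambda_n^D
\quad\mbox{if}\quad
m\leq\max\big(2d,\ \tfrac1{40}\,e^{d/240},\ c_d\,n^{1-1/d}\big),
\]
where $c_d>0$ depends only on $d$. On a ball the inequality fails if $m\geq 50^d\,n^{1-1/d}$.
For simply connected planar domains one may take $m=2\lfloor\sqrt n+\frac12\rfloor$.
\end{list}

{\let\thefootnote\relax\footnotetext{%
{\em Mathematics Subject Classification}. 35P15, 47A75, 76D07.\\
{\em Keywords}. Stokes operator, eigenvalue inequalities, harmonic vector fields.}}

\section{Introduction}

For which $m$ does the $(n+m)$-th Neumann eigenvalue of a domain in $\Ri^d$ lie below the
$n$-th Dirichlet eigenvalue? For the Laplacian this question goes back to P\'olya \cite{Pol} and
Payne \cite{Pay}. The shift $m=1$ is always possible, by Friedlander \cite{Fri} and Filonov \cite{Fil1}.
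Levine--Weinberger \cite{LW} obtained $m=d$ on convex domains and Rohleder \cite{Roh} obtained
$m=2$ on simply connected planar domains. Much more is expected.
Freitas--Gama \cite{FG}, Conjecture~1, predict a shift of order $n^{1-1/d}$, uniformly over all
bounded domains. They proved this for $n$ beyond a domain dependent threshold, under a non-periodicity
condition. For Lipschitz domains the bound of Safarov--Filonov \cite{SF} gives order
$n^{1-3/d}$, with a domain dependent constant.
Filonov \cite{Fil2}, Conjecture~1.5, predicts a shift which is exponentially large in $d$, for all $n$
and all domains. He proved this if $n=1$ or if the domain is convex.

For the Stokes operator on a bounded connected Lipschitz domain, Denis--ter Elst \cite{DE} proved that
\begin{equation}\label{eDE}
\lambda^N_{n+1}<\lambda_n^D
\end{equation}
for all $n\in\Ni$. We know of no later improvement of (\ref{eDE}).
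In this paper we prove the Stokes versions of both conjectures.

Let $\Omega\subset\Ri^d$ be a non-empty bounded open set, with $d\geq2$.
The Neumann Stokes operator $A^N$ is associated with the form
$\int_\Omega\nabla u\cdot\overline{\nabla v}$ on the divergence free fields in $H^1(\Omega,\Ci^d)$.
The Dirichlet Stokes operator $A^D$ is associated with its restriction to the closure of the
solenoidal test functions. Let $\lambda_n^N$ and $\lambda_n^D$ be their min-max values.
On a Lipschitz domain these are the eigenvalues in (\ref{eDE}), but we need neither boundary
regularity nor connectedness. Our main result, Theorem~\ref{tmain}, states that
\begin{equation}\label{emain}
\lambda^N_{n+m}<\lambda_n^D
\quad\mbox{for all $n,m\in\Ni$ with}\quad
m\leq\max\big(2d,\ \tfrac1{40}\,e^{d/240},\ c_d\,n^{1-1/d}\big),
\end{equation}
where $c_d>0$ depends only on $d$. For example, $\lambda^N_{n+4}<\lambda^D_n$ in dimension two and
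$\lambda^N_{n+6}<\lambda^D_n$ in dimension three. On a ball the shift is always less than
$50^d\,n^{1-1/d}$. So the best domain independent shift has exact order $n^{1-1/d}$, and the best
shift independent of both the domain and $n$ lies between two exponentials in $d$.
We do not determine the best constants. The value of $c_d$ given by the proof is very small, but for
simply connected planar domains we obtain the explicit shift $2\lfloor\sqrt n+\frac12\rfloor$.
The conjectures for the Laplacian itself are not addressed here.

As observed in \cite{DE}, the operators $A^N$ and $A^D$ act in different Hilbert spaces.
Our proof exploits this. Gradients of harmonic functions are admissible for the Neumann problem,
and they are orthogonal to all Dirichlet fields, both in $L_2$ and for the form.
They can therefore be added to the Dirichlet eigenvectors, in the way that a plane wave is added in
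\cite{Fil1}. The work is to construct many such fields with small Rayleigh quotient on an arbitrary set.

Section~\ref{S2} contains an abstract comparison theorem, which we apply to the Stokes operators in
Section~\ref{S3}. The harmonic gradient fields are constructed in Section~\ref{S4}.
In Section~\ref{S5} we deduce (\ref{emain}), prove the upper bound for the ball and
treat the traction boundary condition.

\section{An abstract comparison theorem}\label{S2}

Let $V$ and $H$ be Hilbert spaces, with $V$ continuously embedded in $H$, and let
$\gota\colon V\times V\to\Ci$ be a continuous positive symmetric sesquilinear form.
For $\lambda>0$ set $\gotb_\lambda(u,v)=\gota(u,v)-\lambda\,(u,v)_H$.
If $W\subset V$ is a subspace, then $N(W,\lambda)$ denotes the supremum of the dimensions of the
finite dimensional subspaces of $W$ on which $\gotb_\lambda$ is negative definite.
The {\bf min-max values} of $\gota$ are $\lambda_k^N=\inf\{\lambda>0:N(V,\lambda)\geq k\}$.
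Thus $\lambda_k^N<\lambda$ if and only if $N(V,\lambda)\geq k$.

We call a closed subspace $W\subset V$ {\bf elliptic} if $\gota(u,u)+\|u\|_H^2$ is equivalent to
$\|u\|_V^2$ on $W$. Then $\gota|_{W\times W}$ is associated with a positive self-adjoint operator in the
closure of $W$ in $H$. If $P$ is its spectral projection for $[0,\lambda)$, then the spectral theorem gives
\begin{equation}\label{eP}
\rank P=N(W,\lambda)
\qquad\mbox{and}\qquad
\gotb_\lambda(u,u)\geq-\lambda\,\|Pu\|_H^2\quad(u\in W).
\end{equation}

The first condition in the next theorem is the one in \cite{DE}, Theorem~2.2.
The second replaces their condition on the Dirichlet-to-Neumann graph.

\begin{thm}\label{tabs}
Let $V_D\subset V$ be an infinite dimensional elliptic subspace which is compactly embedded in $H$.
Let $A^D$ be the associated operator, with eigenvalues $\lambda_1^D\leq\lambda_2^D\leq\ldots$.
Let $G\subset V$ be a subspace and $\lambda>0$. Suppose that
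\begin{itemize}
\item[\rm(I)] if $z\in V_D$ and $\gotb_\lambda(z,v)=0$ for all $v\in V$, then $z=0$, and
\item[\rm(II)] $\gota(u,v)=(u,v)_H=0$ for all $u\in G$ and $v\in V_D$.
\end{itemize}
Then
\[
N(V,\lambda)\geq\#\{k:\lambda_k^D\leq\lambda\}+N(G,\lambda).
\]
In particular, if $\lambda=\lambda_n^D$ and $m\leq N(G,\lambda)$, then $\lambda^N_{n+m}<\lambda_n^D$.
\end{thm}

\begin{proof}
Let $F\subset G$ be a finite dimensional subspace on which $\gotb_\lambda$ is negative definite. Set
\[
Y=F\oplus\bigoplus_{\mu<\lambda}\ker(A^D-\mu I)
\qquad\mbox{and}\qquad Z=\ker(A^D-\lambda I).
\]
By (II) the sum $Y\oplus Z$ is direct, $\gotb_\lambda$ is negative definite on $Y$, and
$\gotb_\lambda(z,w)=0$ for all $z\in Z$ and $w\in Y\oplus Z$.
By (I) every linear functional on the finite dimensional space $Z$ is of the form
$\gotb_\lambda(\cdot,v)$ with $v\in V$. Hence there is a linear map $T\colon Z\to V$ with
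$\gotb_\lambda(z,Tz')=-(z,z')_H$ for all $z,z'\in Z$.
For $y\in Y$, $z\in Z$ and $\varepsilon>0$ put $w=y+z+\varepsilon\,Tz$. Then
\begin{align*}
\gotb_\lambda(w,w)
&=\gotb_\lambda(y,y)-2\varepsilon\,\|z\|_H^2+2\varepsilon\RRe\gotb_\lambda(y,Tz)
  +\varepsilon^2\,\gotb_\lambda(Tz,Tz)\\
&\leq-c\,\|y\|_H^2-2\varepsilon\,\|z\|_H^2+C\varepsilon\,\|y\|_H\|z\|_H+C\varepsilon^2\,\|z\|_H^2,
\end{align*}
with $c,C>0$ independent of $y$, $z$ and $\varepsilon$. For small $\varepsilon$ the right hand side is
negative whenever $(y,z)\neq(0,0)$. So the vectors $w$ form a space of dimension $\dim Y+\dim Z$ on which
$\gotb_\lambda$ is negative definite.
\end{proof}

To estimate $N(G,\lambda)$ we use a form of the averaged variational principle, see
Kr\"oger \cite{Kro} and \cite{EHIS}.

\begin{lemma}\label{lav}
Let $G\subset V$ be an elliptic subspace, $(X,\mu)$ a finite measure space and $x\mapsto u_x$ a bounded
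measurable map from $X$ into $G$. Let $\beta>0$ and suppose that
$\int_X|(u_x,f)_H|^2\,d\mu(x)\leq\beta\,\|f\|_H^2$ for all $f\in H$. Then
\[
\beta\,N(G,\lambda)\geq\int_X\Big(\|u_x\|_H^2-\lambda^{-1}\gota(u_x,u_x)\Big)\,d\mu(x)
\]
for all $\lambda>0$.
\end{lemma}

\begin{proof}
We may assume that $N(G,\lambda)<\infty$. By (\ref{eP}) the integrand is at most
$\sum_j|(u_x,f_j)_H|^2$, where the $f_j$ form an orthonormal basis of the range of $P$. Now integrate.
\end{proof}

\section{The Stokes operators}\label{S3}

From now on $d\geq2$ and $\Omega\subset\Ri^d$ is a non-empty bounded open set.
Let $\omega_d$ be the volume of the unit ball $B$ and define $R>0$ by $|\Omega|=\omega_dR^d$.
A norm without subscript is the $L_2$-norm over $\Omega$. Choose $H=L_2(\Omega,\Ci^d)$,
\[
V=\{u\in H^1(\Omega,\Ci^d):\divv u=0\}
\qquad\mbox{and}\qquad
\gota(u,v)=\int_\Omega\nabla u\cdot\overline{\nabla v}.
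\]
Every closed subspace of $V$ is elliptic. Let $V_D$ be the closure in $V$ of
$C^\infty_{c,\sigma}(\Omega)=V\cap C_c^\infty(\Omega,\Ci^d)$. It is compactly embedded in $H$.
On a Lipschitz domain $V_D=V\cap H^1_0(\Omega,\Ci^d)$ by \cite{Soh}, Lemma~II.2.2.3, so that
$\lambda_n^N$ and $\lambda_n^D$ are the eigenvalues considered in \cite{DE}. Finally define
\[
G=\{u\in V:(u,v)_H=0\mbox{ for all }v\in V_D\}
\qquad\mbox{and}\qquad
M(\lambda)=N(G,\lambda).
\]
The space $G$ is closed in $V$ and contains $\nabla h$ for every harmonic function $h$ on $\Omega$ with
$\nabla h\in H^1(\Omega,\Ci^d)$. The function $M$ is increasing, and $M\geq d$ since $G$ contains the
constants.

\begin{prop}\label{pcond}
Conditions {\rm(I)} and {\rm(II)} of Theorem~{\rm\ref{tabs}} hold for all $\lambda>0$.
\end{prop}

\begin{proof}
`(I)'. Extend $z$ by zero and let $\hat z(\xi)=\int z(x)\,e^{-i\xi\cdot x}\,dx$. Fix $\xi\in\Ri^d$.
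Then $\xi\cdot\hat z(\xi)=0$, so $v(x)=e^{i\xi\cdot x}\,\hat z(\xi)$ defines an element of $V$.
Hence $0=\gotb_\lambda(z,v)=(|\xi|^2-\lambda)\,|\hat z(\xi)|^2$. Therefore $\hat z=0$ almost everywhere.

`(II)'. If $u\in G$ and $v\in C^\infty_{c,\sigma}(\Omega)$, then $\Delta v\in C^\infty_{c,\sigma}(\Omega)$
and $\gota(u,v)=-(u,\Delta v)_H=0$. The rest follows by density.
\end{proof}

We need two lower bounds for the Dirichlet eigenvalues. The Li--Yau type inequality of Ilyin \cite{Ily}
implies that
\begin{equation}\label{eIly}
\lambda_n^D\geq\frac{4\pi^2d}{d+2}\Big(\frac{n}{(d-1)\,\omega_d\,|\Omega|}\Big)^{2/d}
\end{equation}
for all $n\in\Ni$. Next, the function $\varphi(x)=(1-|x|^2)\,e^{-d|x|^2/4}$ is positive on $B$, vanishes on
$\partial B$ and satisfies $-\Delta\varphi=(\frac{d^2}2+2d-\frac{d^2}4|x|^2)\,\varphi$ on $B$.
So the first eigenvalue of the Dirichlet Laplacian on $B$ is at least $d(d+8)/4$.
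Applying the Faber--Krahn inequality to each component gives
\begin{equation}\label{eFK}
\lambda_1^D\geq\frac{d(d+8)}{4R^2}.
\end{equation}

Elements of $G$ will be constructed with the Newton potential. Let $\Gamma$ be the fundamental solution of
$-\Delta$, so $\nabla\Gamma(x)=-x/(d\,\omega_d\,|x|^d)$. For $g\in L_2(\Ri^d)$ with compact support set
$Kg=(\nabla\Gamma)*g=\nabla(\Gamma*g)$. Then $Kg\in H^1_{\rm loc}(\Ri^d,\Ci^d)$ and $\divv Kg=-g$.
Since $K$ has symbol $i\xi/|\xi|^2$,
\begin{equation}\label{eK}
\|\nabla Kg\|_{L_2(\Ri^d)}=\|g\|_{L_2(\Ri^d)}
\quad\mbox{and}\quad
\|Kg\|_{L_2(\Ri^d)}=\sup_{0\neq\psi\in C_c^\infty(\Ri^d)}
\frac{|(g,\psi)_{L_2(\Ri^d)}|}{\|\nabla\psi\|_{L_2(\Ri^d)}},
\end{equation}
where the supremum may be infinite. Moreover,
\begin{equation}\label{eG}
(\nabla\varphi+Kg)|_\Omega\in G
\quad\mbox{if $\varphi\in C^\infty(\Ri^d)$ and $g=\Delta\varphi$ on $\Omega$.}
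\end{equation}

\section{Harmonic gradient fields}\label{S4}

In this section we prove four lower bounds for $M(\lambda)$. The first uses affine fields.

\begin{prop}\label{p2d}
$M(\lambda_1^D)\geq2d$.
\end{prop}

\begin{proof}
After a rigid motion we may assume that $\int_\Omega x\,dx=0$ and that the matrix
$|\Omega|^{-1}\int_\Omega x\,x^{\rm T}dx$ is diagonal, with entries $\mu_1\geq\ldots\geq\mu_d>0$.
A volume preserving linear map makes all these entries equal to their geometric mean, and among sets of
given volume the centred ball minimises $\int|x|^2\,dx$. Hence $(\mu_1\cdots\mu_d)^{1/d}\geq R^2/(d+2)$.
Put $t_j=\lambda_1^D\mu_j$ and $\theta=\frac{d(d+8)}{4(d+2)}$. Then $t_1^{d-1}t_d\geq\theta^d$ by (\ref{eFK}).

We claim that $t_1+t_d>2$. If $d\geq4$, then $t_1\geq\theta\geq2$. If $d\in\{2,3\}$ and $t_1+t_d\leq2$, then
$t_1t_d\leq1$ and $t_1^{d-1}t_d\leq2^{d-2}$. This is impossible, as $\theta^d$ equals $(5/4)^2$ or $(33/20)^3$.

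Let $E_{jk}$ be the matrix units. Consider $u(x)=c+Ax$, where $c\in\Ci^d$ and $A$ is in the span of the
$d$ matrices $E_{11}-E_{dd}$ and $E_{1j}+E_{j1}$ with $2\leq j\leq d$.
Since $A$ is symmetric with trace zero, $u\in G$. Moreover, $\|\nabla u\|^2=|\Omega|\sum_{j,k}|A_{jk}|^2$ and
\[
\|u\|^2=|\Omega|\Big(|c|^2+\sum_{j,k}\mu_k\,|A_{jk}|^2\Big)
\geq|\Omega|\,|c|^2+\frac{\mu_1+\mu_d}2\,\|\nabla u\|^2.
\]
By the claim $\gotb_{\lambda_1^D}$ is negative definite on this space of dimension $2d$.
\end{proof}

The second bound is meant for large $d$. Kr\"oger's argument and the Faber--Krahn inequality were
combined in \cite{Fil2} to treat the first Dirichlet eigenvalue of the Laplacian.
Here we first have to correct the plane waves so that they belong to $G$.

\begin{prop}\label{pexp}
$M\big(d^2/(8R^2)\big)\geq\frac1{40}\,e^{d/240}$.
\end{prop}

\begin{proof}
We may assume that $d\geq6$ and, by scaling, that $R=1$. The sharp Sobolev inequality \cite{Tal} states that
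\[
\tfrac14\,d(d-2)\,\sigma^{2/d}\,\|\psi\|^2_{L_{2d/(d-2)}(\Ri^d)}\leq\|\nabla\psi\|^2_{L_2(\Ri^d)}
\]
for all $\psi\in C_c^\infty(\Ri^d)$, where $\sigma\geq\omega_d$ is the area of the unit sphere in $\Ri^{d+1}$.
With H\"older's inequality it gives $\|\psi\|\leq2\,(d(d-2))^{-1/2}\|\nabla\psi\|_{L_2(\Ri^d)}$.
Define $T\colon L_2(\Omega)\to H$ by $Tg=K(\one_\Omega\,g)|_\Omega$.
Then $\|T\|\leq2\,(d(d-2))^{-1/2}\leq5/(2d)$ by (\ref{eK}).

Let $X=\{\xi\in\Ri^d:0<|\xi|\leq d/10\}$ and $e_\xi(x)=e^{i\xi\cdot x}$. For $\xi\in X$ set
\[
u_\xi=i\,|\xi|^{-1}\xi\,e_\xi-|\xi|\,Te_\xi .
\]
Then $u_\xi\in G$, by (\ref{eG}) with $\varphi=|\xi|^{-1}e_\xi$. Since $|\xi|\,\|T\|\leq\frac14$ one has
$\|u_\xi\|\geq\frac34\,\omega_d^{1/2}$, and (\ref{eK}) gives
$\|\nabla u_\xi\|\leq2|\xi|\,\omega_d^{1/2}\leq\frac d5\,\omega_d^{1/2}$. Therefore
\[
\|u_\xi\|^2-8d^{-2}\,\|\nabla u_\xi\|^2\geq\big(\tfrac9{16}-\tfrac8{25}\big)\,\omega_d\geq\tfrac6{25}\,\omega_d.
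\]

Let $s=d/120$ and let $\mu$ be the centred Gaussian probability measure on $\Ri^d$ with covariance $sI$.
Then $\int|\xi|^2\,d\mu=d^2/120$, so $\mu(X)\geq\frac16$ by Markov's inequality.
For all $x\in\Omega$, rearrangement and the inequality $1-|y|^2\leq-2\log|y|$ give
\[
\int_\Omega e^{-s|x-y|^2/2}\,dy\leq\int_Be^{-s|y|^2/2}\,dy\leq e^{-s/2}\int_B|y|^{-s}\,dy
=\tfrac{120}{119}\,\omega_d\,e^{-d/240}=:\beta_0 .
\]
Hence by the Schur test
\[
\int_{\Ri^d}|(e_\xi,g)_{L_2(\Omega)}|^2\,d\mu(\xi)
=\int_\Omega\int_\Omega e^{-s|x-y|^2/2}\,\overline{g(x)}\,g(y)\,dx\,dy\leq\beta_0\,\|g\|^2
\]
for all $g\in L_2(\Omega)$. Apply this to the components of $f\in H$ and to $T^*f$. One obtains
\[
\int_X|(u_\xi,f)_H|^2\,d\mu(\xi)\leq\beta_0\,\big(\|f\|+\tfrac d{10}\,\|T^*f\|\big)^2
\leq\tfrac85\,\omega_d\,e^{-d/240}\,\|f\|^2 .
\]
Now Lemma~\ref{lav} yields $M(d^2/8)\geq\frac16\cdot\frac6{25}\cdot\frac58\,e^{d/240}$.
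\end{proof}

The third bound gives the growth in $n$. For $\ell>0$ consider the {\bf $\ell$-cubes}
$Q=\ell\,(z+[0,1]^d)$ with $z\in\Zi^d$. Let $Q^*$ be the open cube with the same centre as $Q$ and side $3\ell$.
We call $Q$ {\bf good} if
\[
0<|Q^*\cap\Omega|\leq4\cdot3^d\,|Q\cap\Omega|
\qquad\mbox{and}\qquad
|Q^*\setminus\Omega|\geq\tfrac12\,\ell^d,
\]
and we denote the number of good $\ell$-cubes by $\nu(\ell)$.
To each good cube we attach a harmonic gradient field. Testing an integral operator cube by cube in this
way is familiar from the theory of commutators, see \cite{RS}.

\begin{lemma}\label{lloc}
There is a $C>0$, depending only on $d$, with the following property. For every good $1$-cube $Q$ there are
$\varphi\in C_c^\infty(Q^*)$ and $g\in L_2(\Ri^d)$ such that $g=0$ outside $Q^*$, $\int g=0$,
$g=\Delta\varphi$ on $\Omega$,
\[
\|\nabla\varphi+Kg\|=1
\qquad\mbox{and}\qquad
\|\nabla\varphi\|_{H^1(\Omega)}+\|g\|_{L_2(\Ri^d)}\leq C.
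\]
\end{lemma}

\begin{proof}
Write $E=Q^*\cap\Omega$ and $F=Q^*\setminus\Omega$, so $|F|\geq\frac12$.
All constants in this proof depend only on $d$. We distinguish two cases, according to a threshold
$\varepsilon\in(0,1]$ which is fixed in the first case.

\smallskip\noindent{\bf Case 1.} Suppose $|E|\leq\varepsilon$.
Let $\varphi\in C_c^\infty(Q^*)$ be a translate of a fixed function, with $\nabla\varphi=(1,0,\ldots,0)$ on $Q$. Set
\[
g=\one_E\,\Delta\varphi-\frac{\one_F}{|F|}\int_E\Delta\varphi .
\]
Then $\int g=0$ and $g=\Delta\varphi$ on $\Omega$. Also $|g|\leq c_1(\one_E+|E|\,\one_F)$, and therefore
$\|\nabla\varphi\|_{H^1(\Omega)}+\|g\|_{L_2(\Ri^d)}\leq c_2\,|E|^{1/2}$.
By rearrangement $\int_E|\nabla\Gamma(x-y)|\,dy\leq(|E|/\omega_d)^{1/d}$ for all $x$, and similarly for $F$.
Hence $|Kg|\leq c_3\,|E|^{1/d}$ everywhere. Fix $\varepsilon$ such that $c_3\,\varepsilon^{1/d}\leq\frac12$. Then
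\[
\|\nabla\varphi+Kg\|^2\geq\tfrac14\,|Q\cap\Omega|\geq\tfrac1{16}\,3^{-d}\,|E|>0,
\]
and it remains to normalise.

\smallskip\noindent{\bf Case 2.} Suppose $|E|>\varepsilon$. We take $\varphi=0$.
If $0<|z|,|z'|\leq D=3\sqrt d$, then
\[
\Big|\frac z{|z|^d}-\frac{z'}{|z'|^d}\Big|^2
=\big(|z|^{1-d}-|z'|^{1-d}\big)^2+\frac{2\,(|z|\,|z'|-z\cdot z')}{|z|^d\,|z'|^d}
\geq D^{-2d}\,|z-z'|^2 .
\]
So $|\nabla\Gamma(z)-\nabla\Gamma(z')|\geq c_4\,|z-z'|$.
Define $\delta,r>0$ by $\omega_d\,\delta^d=\frac14$ and $\omega_d\,r^d=\frac\varepsilon4$.
Divide $\overline{Q^*}$ into congruent closed cubes $S$ of diameter $\eta\leq r/2$.
Those with $|S\cap F|<\frac14\,3^{-d}\,|S|$ contain a part of $F$ of measure at most $\frac14$.
The union of the others is thus a compact set of measure at least $\frac14$, so it contains two points
$a\in S$ and $a'\in S'$ with $|a-a'|\geq\delta$. With these two cubes set
\[
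g=\frac{\one_{S\cap F}}{|S\cap F|}-\frac{\one_{S'\cap F}}{|S'\cap F|}.
\]
Then $\int g=0$, $g=0$ on $\Omega$ and $\|g\|_{L_2(\Ri^d)}\leq c_5\,\eta^{-d/2}$.
The set $E'$ of all $x\in E$ with $|x-a|\geq r$ and $|x-a'|\geq r$ has measure at least $\varepsilon/2$.
For $x\in E'$ the mean value theorem gives
\[
|Kg(x)|\geq|\nabla\Gamma(x-a)-\nabla\Gamma(x-a')|-c_6\,\eta\,r^{-d}\geq c_4\,\delta-c_6\,\eta\,r^{-d}.
\]
Fix $\eta$, depending only on $d$, so small that the right hand side is at least $c_4\delta/2$.
Then $\|Kg\|^2\geq c_4^2\,\delta^2\,\varepsilon/8$, and again we normalise.
\end{proof}

We denote by $\Per$ the perimeter in the sense of De Giorgi.

\begin{prop}\label{pgrow}
There is a $c>0$, depending only on $d$, such that
\[
M(\lambda)\geq c\,\lambda^{(d-1)/2}\,|\Omega|^{1-1/d}
\]
for all $\lambda>0$, and
$\liminf_{\lambda\to\infty}\lambda^{-(d-1)/2}M(\lambda)\geq c\,\Per(\Omega)$.
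\end{prop}

\begin{proof}
Let $C$ be as in Lemma~\ref{lloc} and set $\ell=2C\lambda^{-1/2}$.

\smallskip\noindent{\bf Step 1.} We show that
\begin{equation}\label{enu}
M(\lambda)\geq\frac{\nu(\ell)}{8\cdot3^d\,C^2}.
\end{equation}
By scaling we may assume that $\ell=1$, so $\lambda=4C^2$. For each good cube $Q$ take $\varphi_Q$ and $g_Q$
from Lemma~\ref{lloc} and set $u_Q=(\nabla\varphi_Q+Kg_Q)|_\Omega$.
By (\ref{eG}) and (\ref{eK}) one has $u_Q\in G$, $\|u_Q\|=1$ and $\|\nabla u_Q\|\leq C$.

Let $(t_Q)$ be complex numbers with $\sum|t_Q|^2=1$. Every point lies in at most $3^d$ of the cubes $Q^*$, so
$\|\sum t_Q\nabla\varphi_Q\|\leq3^{d/2}C$.
Each $g_Q$ has mean zero and the Poincar\'e constant of $Q^*$ is $3/\pi<1$. Hence
\[
\Big|\Big(\sum t_Q\,g_Q,\psi\Big)_{L_2(\Ri^d)}\Big|
\leq C\sum|t_Q|\,\|\nabla\psi\|_{L_2(Q^*)}\leq3^{d/2}\,C\,\|\nabla\psi\|_{L_2(\Ri^d)}
\]
for all $\psi\in C_c^\infty(\Ri^d)$. So $\|K\sum t_Q\,g_Q\|\leq3^{d/2}C$ by (\ref{eK}).
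Together, $\|\sum t_Q\,u_Q\|^2\leq4\cdot3^dC^2$. By duality
$\sum|(u_Q,f)_H|^2\leq4\cdot3^dC^2\,\|f\|^2$ for all $f\in H$.
Since $\|u_Q\|^2-\lambda^{-1}\|\nabla u_Q\|^2\geq\frac12$, Lemma~\ref{lav} with the counting measure gives (\ref{enu}).

\smallskip\noindent{\bf Step 2.} We count the good cubes.
Call an $\ell$-cube {\bf heavy} if $|Q\cap\Omega|\geq\frac12\ell^d$ and {\bf light} otherwise.
Let $\Omega_\ell$ be the union of the heavy cubes. A heavy cube which shares a face with a light one is good. So
\begin{equation}\label{eper}
\Per(\Omega_\ell)\leq2d\,\ell^{d-1}\,\nu(\ell).
\end{equation}
If $|\Omega_\ell|\geq\frac12|\Omega|$, then (\ref{eper}) and the isoperimetric inequality give
$\nu(\ell)\geq\frac14\,\omega_d^{1/d}\,(\ell^{-d}|\Omega|)^{1-1/d}$.

If $|\Omega_\ell|<\frac12|\Omega|$, then the light cubes contain more than half of the measure of $\Omega$.
Since $\sum_Q|Q^*\cap\Omega|=3^d|\Omega|$, the cubes with $|Q^*\cap\Omega|>4\cdot3^d\,|Q\cap\Omega|$ contain at
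most a quarter of it. All other light cubes with $|Q\cap\Omega|>0$ are good.
Hence $\frac12\ell^d\,\nu(\ell)\geq\frac14|\Omega|$. In particular $\nu(\ell)\geq1$, and therefore
$\nu(\ell)\geq\frac12\,(\ell^{-d}|\Omega|)^{1-1/d}$.
In both cases the first assertion follows from (\ref{enu}).

Finally, $|\Omega_\ell\,\triangle\,\Omega|$ is at most the $L_1$-distance between $\one_\Omega$ and the function
obtained by averaging $\one_\Omega$ over the $\ell$-cubes. So $\one_{\Omega_\ell}\to\one_\Omega$ in $L_1$ as
$\ell\downarrow0$. The second assertion follows from (\ref{enu}), (\ref{eper}) and the lower semicontinuity of
the perimeter.
\end{proof}

For simply connected planar domains we can determine the best lower bound for $M$ in terms of the area.
The use of Blaschke products together with Borsuk's theorem is due to Fisher--Micchelli \cite{FM}.
The estimate for the sublevel sets below is a classical length-area argument; compare \cite{Kal} for the disc.

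\begin{prop}\label{pplane}
Let $\Omega\subset\Ri^2$ be a bounded simply connected domain and $q\in\Ni$.
If $\lambda\,|\Omega|>2\pi\,q(q-1)$, then $M(\lambda)\geq2q$.
\end{prop}

\begin{proof}
Identify $\Ri^2$ with $\Ci$. Let $G_+$ be the space of all fields $u=(f,if)$ with $f\in H^1(\Omega)$ holomorphic.
Such a field is the gradient of a primitive of $f$, so $G_+$ is a closed subspace of $G$.
Also $\|u\|^2=2\|f\|^2$ and $\|\nabla u\|^2=4\|f'\|^2$. The complex conjugate space is orthogonal to $G_+$, both in
$H$ and for $\gota$. Hence it suffices to show that $N(G_+,\lambda)\geq q$.
Suppose not. Then the projection $P$ in (\ref{eP}) for $W=G_+$ has rank at most $q-1$.

Let $p\neq0$ be a polynomial of degree at most $q-1$. Reflecting its zeros gives the unique polynomial $p^\#$
without zeros in $B$ such that $p^\#(0)>0$ and $|p^\#|=|p|$ on $\partial B$. Its degree is at most $q-1$.
The map $p\mapsto p^\#$ is continuous, by compactness, Hurwitz's theorem and uniqueness.
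The quotient $p/p^\#$ is a Blaschke product of degree at most $q-1$, possibly constant.
Let $\Phi\colon\Omega\to B$ be a conformal bijection, $f_p=(p/p^\#)\circ\Phi$ and $u_p=(f_p,if_p)\in G_+$.
The map $p\mapsto u_p$ is odd, and it is continuous into $H$ by dominated convergence.
By the Borsuk--Ulam theorem on the sphere $S^{2q-1}$ there is a $p$ with $Pu_p=0$.
Write $f=f_p$. Then (\ref{eP}) gives $2\|f'\|^2\geq\lambda\,\|f\|^2$.

Let $r\leq q-1$ be the degree of $p/p^\#$. Then $\|f'\|^2=\pi r$, so $r\geq1$.
For $t\in(0,1)$ let $A(t)$ be the area of $\{|f|<t\}$. For all but finitely many $t$ this set is bounded by smooth
closed curves in $\Omega$, of total length $L(t)$. The isoperimetric and Cauchy--Schwarz inequalities and the
coarea formula give
\[
4\pi A(t)\leq L(t)^2\leq\int_{\{|f|=t\}}|f'|\,ds\int_{\{|f|=t\}}|f'|^{-1}\,ds=2\pi\,r\,t\,A'(t).
\]
Integrating $(\log A)'\geq2/(rt)$ from $t$ to $1$ yields $A(t)\leq|\Omega|\,t^{2/r}$. Hence
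\[
\|f\|^2=\int_0^12t\,\big(|\Omega|-A(t)\big)\,dt\geq\frac{|\Omega|}{r+1}.
\]
So $\lambda\,|\Omega|\leq2\pi\,r(r+1)\leq2\pi\,q(q-1)$, which contradicts the assumption.
\end{proof}

On a disc the fields $(z^j,iz^j)$ with $j\geq0$ and their conjugates form an orthogonal basis of $G$, with
Rayleigh quotients $2\pi j(j+1)/|\Omega|$. So Proposition~\ref{pplane} is sharp for every $q$.

\section{The eigenvalue estimates}\label{S5}

We can now prove the main theorem.

\begin{thm}\label{tmain}
For every $d\geq2$ there is a $c_d>0$ such that the following is valid.
Let $\Omega\subset\Ri^d$ be a non-empty bounded open set and $n,m\in\Ni$. Then
\[
\lambda^N_{n+m}<\lambda_n^D
\]
in each of the following cases.
\begin{itemize}
\item[\rm(a)] $m\leq\lceil c_d\,n^{1-1/d}\rceil$.
\item[\rm(b)] $m\leq2d$.
\item[\rm(c)] $m\leq\lceil\frac1{40}\,e^{d/240}\rceil$.
\item[\rm(d)] $d=2$, the set $\Omega$ is a simply connected domain and $m\leq2\lfloor\sqrt n+\frac12\rfloor$.
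\end{itemize}
Moreover,
\[
\liminf_{\lambda\to\infty}
\frac{\#\{k:\lambda_k^N<\lambda\}-\#\{k:\lambda_k^D\leq\lambda\}}{\lambda^{(d-1)/2}}\geq c_d\,\Per(\Omega).
\]
\end{thm}

\begin{proof}
By Theorem~\ref{tabs} and Proposition~\ref{pcond} it suffices to show that $M(\lambda_n^D)\geq m$.
Recall that $M$ is increasing with values in $\Ni\cup\{\infty\}$.

`(a)'. Insert (\ref{eIly}) in Proposition~\ref{pgrow}. The volume cancels.

`(b)'. This follows from Proposition~\ref{p2d}.

`(c)'. Use Proposition~\ref{pexp} and (\ref{eFK}).

`(d)'. Let $q=\lfloor\sqrt n+\frac12\rfloor$. Then $q(q-1)\leq n-\frac14$, whereas
$\lambda_n^D\,|\Omega|\geq2\pi n$ by (\ref{eIly}). Now apply Proposition~\ref{pplane}.

The last statement follows from Theorem~\ref{tabs} and the second part of Proposition~\ref{pgrow}, after
decreasing $c_d$ if necessary.
\end{proof}

The next theorem shows that the power of $n$ in (a) cannot be increased, and that (c) cannot be replaced by a
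bound which grows faster than exponentially.

\begin{thm}\label{tball}
Let $\Omega=B$ and $n,m\in\Ni$. If $\lambda^N_{n+m}<\lambda_n^D$, then $m<50^d\,n^{1-1/d}$.
\end{thm}

\begin{proof}
Write $\lambda=\lambda_n^D$. The field $(1-|x|^2)\,(-x_2,x_1,0,\ldots,0)$ belongs to $V_D$ and has Rayleigh
quotient $\frac12(d+2)(d+6)\leq4d^2$. Let $r=\frac13\,n^{-1/d}$. A maximal $2r$-separated subset of $\frac23B$ has
at least $n$ points, so $B$ contains $n$ disjoint balls of radius $r$. Placing a scaled copy of the field in each
of them gives $\sqrt\lambda\leq6d\,n^{1/d}$.

The group $SO(d)$ acts on vector fields by $u\mapsto O\,u(O^{-1}\,\cdot\,)$. The action is unitary on $H$, on $V$ and
on $L_2(\partial B,\Ci^d)$, and it commutes with the inclusion and the trace. Its generators are
$J_{jk}=L_{jk}+S_{jk}$ with $j<k$, where $L_{jk}=x_j\partial_k-x_k\partial_j$ and the $S_{jk}$ are constant matrices with
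$\sum_{j<k}|S_{jk}v|^2=(d-1)\,|v|^2$ for all $v\in\Ci^d$. Set $\rho=\sqrt\lambda+\sqrt{d-1}$.
In each of the three spaces let $\Pi$ be the sum of the isotypic projections for those irreducible representations
on which the Casimir operator $-\sum_{j<k}J_{jk}^2$ is at most $\rho^2$.
Then $\Pi$ commutes with the inclusion and the trace. In particular $\Pi V$ and $(I-\Pi)V$ are orthogonal for
$\gotb_\lambda$.

If $u\in(I-\Pi)V$, then
\[
\rho\,\|u\|\leq\Big(\sum_{j<k}\|J_{jk}u\|^2\Big)^{1/2}\leq\|\nabla u\|+\sqrt{d-1}\,\|u\|,
\]
so $\gotb_\lambda(u,u)\geq0$. Hence $N(V,\lambda)=N(\Pi V,\lambda)$.
The trace maps $\Pi V$ into $Y=\Pi L_2(\partial B,\Ci^d)$ and its kernel is contained in $V_D$. Therefore
\[
n+m\leq N(V,\lambda)\leq N(V_D,\lambda)+\dim Y\leq n-1+\dim Y.
\]
For $y\in Y$ the triangle inequality gives
$\sum_{j<k}\|L_{jk}y\|^2_{L_2(\partial B)}\leq(\rho+\sqrt{d-1})^2\,\|y\|^2_{L_2(\partial B)}$.
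The left hand side is the Dirichlet integral of $y$ on the sphere. By the min-max principle, $\dim Y$ is at most
$d$ times the dimension of the space of spherical harmonics of degree at most
$L=\lfloor\sqrt\lambda+2\sqrt{d-1}\rfloor$. Since $L+d-1\leq15\,(d-1)\,n^{1/d}$, we conclude that
\[
m<\dim Y\leq2d\binom{L+d-1}{d-1}\leq2d\,(15e)^{d-1}\,n^{1-1/d}\leq50^d\,n^{1-1/d}.\qedhere
\]
\end{proof}

The method also covers the other Neumann conditions considered in \cite{MMW} and at the end of \cite{DE}.

\begin{exam}
Let $\alpha\in(-1,1]$ and replace $\gota$ by
\[
\gota_\alpha(u,v)=\int_\Omega\big(\nabla u+\alpha\,(\nabla u)^{\rm T}\big)\cdot\overline{\nabla v}.
\]
The value $\alpha=1$ corresponds to vanishing traction on the boundary.
One has $0\leq\gota_\alpha(u,u)\leq2\,\gota(u,u)$ for all $u\in V$. Integration by parts shows that
$\gota_\alpha(u,v)=\gota(u,v)$ if $u\in V_D$ and $v\in V$. So the Dirichlet operator does not depend on $\alpha$ and
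Conditions (I) and (II) remain valid. If $\gotb_{\lambda/2}$ is negative definite on a subspace of $G$, then so is
$\gota_\alpha-\lambda\,(\cdot,\cdot)_H$. By Theorem~\ref{tabs} the min-max values of $\gota_\alpha$ therefore satisfy
$\lambda^N_{n+m}<\lambda_n^D$ whenever $m\leq M(\lambda_n^D/2)$.
Since $\lambda_1^D/2\geq d^2/(8R^2)$, Propositions~\ref{pexp} and~\ref{pgrow} show that this is the case if
\[
m\leq\max\big(d,\ \tfrac1{40}\,e^{d/240},\ c_d'\,n^{1-1/d}\big),
\]
where $c_d'>0$ depends only on $d$.
\end{exam}

\end{document}
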